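\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A_{\mathrm f}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Stab}{\mathrm{Stab}_e}
\newcommand{\wh}{\widehat}
\newcommand{\bsl}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Faber--Pandharipande cycle and the theorem of the square]{Faber--Pandharipande cycle, Shimura curves and the theorem of the square}
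\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Qiu states that the Faber--Pandharipande 0-cycle vanishes on the square of a Shimura curve, together with a family of 0-cycles generalizing it. The original proof rests on finite-dimensional Chow motives and on the structure of the Jacobian over the totally real base field. We give a short proof from the theorem of the square and strong multiplicity one. It treats all divisor classes on the square of the complex curve, and it allows elliptic points and cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Faber--Pandharipande cycle}
Consider a connected smooth projective complex curve $X$ of genus $g$, with a canonical divisor $K$ and diagonal $\Delta:X\to X^2$. Its Faber--Pandharipande cycle is
$$Z_K=K\times K-(2g-2)\Delta_*K.$$
Both projections send $Z_K$ to zero, so neither the degree nor the Albanese map detects it. Green and Griffiths \cite{GG} showed that it nevertheless has infinite order in the Chow group when $X$ is generic of genus at least 4. See also Yin \cite{Yin}. For curves defined over number fields, the conjectures of Beilinson \cite{Bei} and Bloch \cite{Blo2} predict that it vanishes. Qiu \cite{Qiu} confirmed this for Shimura curves. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Qiu}.

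\subsection{Generalized cycles}
In this introduction, Chow groups $\Ch^i$ have rational coefficients. Given $e\in\Ch^1(X)$ of degree 1, put
$$\wh e=e\times[X]+[X]\times e,\qquad \delta=[\Delta]-\wh e.$$
The correspondence $\delta$ sends a point $P$ to $P-e$, so $\delta_*e=0$. Qiu's generalized Faber--Pandharipande type 0-cycles are the elements of
$$(\delta\times\delta)_*\left(\Ch^1(X^2)\cdot\wh e\right).$$
We will see that they all vanish as soon as $\Delta_*e=e\times e$. For $g\geq2$ and $e=[K]/\deg K$, this equation just says that $Z_K$ is zero in $\Ch^2(X^2)$.

\subsection{Shimura curves}
For a lattice $\Gamma\subset\PSL_2(\BR)$, let $X_\Gamma$ be the compactified quotient of the upper half plane $\BH$ by $\Gamma$. Its Hodge class is
$$L_\Gamma=K+\sum_{P\in X_\Gamma}\left(1-\frac1{r_P}\right)P\in\Ch^1(X_\Gamma),$$
where $r_P$ is the order of the stabilizer in $\Gamma$ of a point above $P$, and $r_P=\infty$ at a cusp. It has positive degree. It equals $K$ if $\Gamma$ is torsion-free and cocompact.

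Let $B$ be a quaternion algebra over a totally real number field $F$, split at exactly one infinite place $\tau$. Write $G$ for the algebraic group $PB^\times$ over $F$, and $\Af$ for the finite adeles of $F$. The elements of $G(F)=B^\times/F^\times$ whose norm is positive at $\tau$ form a subgroup $PB^+$ of $\PSL_2(\BR)$. We call $\Gamma\subset PB^+$ a congruence subgroup if it contains $PB^+\cap U$ with finite index for some compact open subgroup $U\subset G(\Af)$. The congruence subgroups of \cite[\S1.3]{Qiu} are obtained by taking for $U$ the image of $\wh O^\times$, for an order $O$ of $B$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a congruence subgroup, $X=X_\Gamma$ and $e=L_\Gamma/\deg L_\Gamma$. Then $\Delta_*e=e\times e$, and
$$(\delta\times\delta)_*\left(\Ch^1(X^2)\cdot\wh e\right)=0.$$
\end{thm}

The main theorem of Qiu \cite[Theorem 1.3.1]{Qiu} is the second equation for torsion-free cocompact $\Gamma$, restricted to the divisor classes that come from the Shimura curve over $F$.

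By Rojtman's theorem \cite{Roj}, the Albanese kernel in the integral Chow group of 0-cycles of a smooth projective complex variety is torsion-free. So, as in \cite{Qiu}, one gets an integral statement.

\begin{cor}
If $\Gamma$ is a torsion-free cocompact congruence subgroup, then the cycle $Z_K$ on $X_\Gamma^2$ is rationally equivalent to $0$ with integral coefficients.
\end{cor}

\begin{rmk}
Theorem \ref{thm:main} also contains \cite[Theorem 3.7.3]{Qiu}, which concerns the whole Shimura curve over $F$. There $\wh e$ and $\delta$ are supported on the squares of the geometric components, and each component is some $X_\Gamma$. It remains to note that extension of the base field is injective on rational Chow groups.
\end{rmk}

\subsection{Real multiplication}
Let $J$ be the Jacobian of $X$, and let $p\in\End(J)\otimes\BR$ act on the holomorphic 1-forms as the orthogonal projection onto a line. The proof has three steps.
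\begin{enumerate}
\item For every divisor class $x$ of degree 0, we have $px\times px=0$ on $X^2$. The reason is that $J$ carries a 0-cycle of nonzero degree whose translate by $s\,px$ has degree at most one in $s$, by the theorem of the square.
\item If $p$ is a real combination of Hecke correspondences, then applying $p$ to one factor of $\Delta_*e-e\times e$ has the same effect as applying it to both. So the result is zero by (1).
\item By strong multiplicity one, the identity is a real combination of such $p$.
\end{enumerate}

\subsection{Relation to earlier work}
The only earlier proof known to us is that of \cite{Qiu}. From it we take the plan of combining real multiplication with correspondences that stabilize $e$, a plan which builds on work of Qiu and Zhang \cite{QZ}. Our identity \eqref{eq:move} is a variant of the computation in \cite[\S3.2]{Qiu}. The statement of step (1) is contained in \cite[Corollary 2.2.7 (1)]{Qiu}, where it is deduced from the Kimura--O'Sullivan theory of finite-dimensional motives. For elliptic curves it is due to Beauville and Voisin \cite[Lemma 2.5]{BV}.

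The comparison of translates of 0-cycles with products of divisors on an abelian variety goes back to Bloch \cite{Blo1} and Beauville \cite[Proposition 6]{Bea}. See also Voisin \cite{Voi}. The degree bound in step (1) is an elementary relative of Moonen's bounds \cite{Moo} on the weights with which endomorphisms act on Chow groups.

The simplifications are as follows. The direct proof of step (1) removes motives and finite-dimensionality. Each projector is treated separately, so no decomposition of $J$ or of its endomorphism algebra is needed. Finally, all the generalized cycles are reduced to a single one. This removes the canonical model over $F$, and with it two inputs of \cite{Qiu}: the description of the simple factors of the Jacobian \cite[Theorems 3.4 and 3.8]{YZZ}, and the fact that Hecke correspondences give all of its endomorphisms over $F$ \cite[Proposition 3.2.2]{QZ}. From the automorphic theory behind those results, we keep only strong multiplicity one.

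\subsection{Structure of the paper}
Section \ref{sec:square} contains step (1). Section \ref{sec:FP} contains steps (2) and (3), and the proof of Theorem \ref{thm:main} ends in \S\ref{ss:proof}. As a supplement, \S\ref{ss:central} extends the theorem from $PB^\times$ to $B^\times$.

\section{Squares of divisor classes on a curve}\label{sec:square}

From now on, Chow groups have real coefficients. Nothing is lost, since a $\BQ$-vector space injects into its tensor product with $\BR$. Until \S\ref{ss:hecke}, $X$ is any connected smooth projective complex curve.

\subsection{Endomorphisms of the Jacobian}\label{ss:jac}
Let $\lambda:J\to\mathrm{Pic}^0(J)$ be the principal polarization of the Jacobian, and $H$ its Hermitian form. The algebra $\End(J)_\BR=\End(J)\otimes\BR$ acts on
$$V=J(\BC)\otimes_\BZ\BR,$$
the degree 0 part of $\Ch^1(X)$. It acts faithfully on $\mathrm{Lie}\,J=H_1(X,\BR)$, and hence on the dual space $W_X=H^0(X,\Omega^1)$. We give $W_X$ the inner product $\pair{\omega,\eta}=i\int_X\omega\wedge\bar\eta$, which is dual to $H$ up to a positive constant.

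We use two textbook facts, extended $\BR$-linearly \cite[\S\S2.4, 5.1, 5.2, 11.5]{BL}.
\begin{itemize}
\item[(a)] A correspondence $T\in\Ch^1(X^2)$ induces an element of $\End(J)_\BR$, which acts on $V$ as $T_*$. Transposition $T\mapsto T^t$ induces the Rosati involution, which is the adjoint with respect to $H$.
\item[(b)] If $f\in\End(J)_\BR$ is self-adjoint, there is a class $D_f\in\Ch^1(J)$ with Hermitian form $H(f\,\cdot,\cdot)$ whose translates are
$$t_x^*D_f=D_f+\lambda(fx),\qquad x\in J(\BC).$$
\end{itemize}
Fact (b) is the theorem of the square, combined with the identification of the N\'eron--Severi group with the symmetric endomorphisms.

We call $p\in\End(J)_\BR$ a \emph{line projector} if it acts on $W_X$, or equivalently on $\mathrm{Lie}\,J$, as the orthogonal projection onto a complex line.

\subsection{A vanishing result}

\begin{prop}\label{prop:square}
If $p$ is a line projector and $v\in pV$, then $v\times v=0$ in $\Ch^2(X^2)$.
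\end{prop}

\begin{proof}
Consider the 0-cycle
$$c=D_p\cdot D_{1-p}^{\,g-1}=\sum_m b_m[y_m]\qquad(b_m\in\BR,\ y_m\in J(\BC))$$
on $J$. Choose orthonormal coordinates on $\mathrm{Lie}\,J$ in which $p$ is the projection onto the first axis. The cohomology classes of $D_p$ and $D_{1-p}$ are then $\frac i2dz_1\wedge d\bar z_1$ and $\frac i2\sum_{j\geq2}dz_j\wedge d\bar z_j$. So $c$ is represented by a volume form, and $\sum_m b_m\neq0$.

Let $\cP$ be the class of a Poincar\'e bundle on $J\times X$. The correspondence $\mathrm{pr}_{12}^*\cP\cdot\mathrm{pr}_{13}^*\cP$ on $J\times X\times X$ defines a linear map
$$Q:\Ch_0(J)\to\Ch^2(X^2),\qquad [y]\mapsto y\times y,$$
where on the right $y$ is read as a divisor class on $X$. For $x\in J(\BC)$, compute $Q(t_x^*c)$ from each of the two expressions for $c$. By (b), this gives
\begin{equation}\label{eq:translate}
\sum_m b_m\,(y_m-x)\times(y_m-x)
=Q\Big(\big(D_p+\lambda(px)\big)\cdot\big(D_{1-p}+\lambda(x-px)\big)^{g-1}\Big).
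\end{equation}

Both sides make sense for every $x\in V$, and they remain equal. Indeed, fix $u_1,\dots,u_r\in J(\BC)$ and put $x=\sum s_ju_j$. By multilinearity, both sides are polynomials in $(s_j)\in\BR^r$ with coefficients in $\Ch^2(X^2)$. They agree on $\BZ^r$, hence everywhere.

Now take $x=sv$ with $s\in\BR$. Then $x-px=0$, so the right side of \eqref{eq:translate} has degree at most 1 in $s$. On the left side, the coefficient of $s^2$ is $(\sum_m b_m)\,v\times v$. Thus $v\times v=0$.
\end{proof}

\section{Faber--Pandharipande type 0-cycles}\label{sec:FP}

\subsection{Stabilizing correspondences}
Fix $e\in\Ch^1(X)$ of degree 1. Following \cite[\S3.2]{Qiu}, we call a pair of finite morphisms $\pi_1,\pi_2:C\to X$ from a smooth projective curve \emph{$e$-stabilizing} if $\pi_1^*e=\pi_2^*e$. Let $\Stab\subset\Ch^1(X^2)$ be the real linear span of the classes $(\pi_1,\pi_2)_*[C]$ of such pairs. The endomorphism of $J$ induced by such a class acts on $W_X$ as $\pi_{1*}\pi_2^*$.

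\begin{prop}\label{prop:criterion}
Assume that $1\in\End(J)_\BR$ is a real linear combination of line projectors, each induced by an element of $\Stab$. Then $\Delta_*e=e\times e$, and
$$(\delta\times\delta)_*\left(\Ch^1(X^2)\cdot\wh e\right)=0.$$
\end{prop}

\begin{proof}
Write $e=\sum a_kP_k$ with $P_k\in X(\BC)$, and put $x_k=P_k-e\in V$. Since $\sum a_k=1$, we have
$$Z:=\Delta_*e-e\times e=\sum_k a_k\,x_k\times x_k.$$
If $T$ is the class of an $e$-stabilizing pair, then
$$\sum_k a_k\,P_k\times T_*P_k=(\pi_1,\pi_2)_*\pi_1^*e
=(\pi_1,\pi_2)_*\pi_2^*e=\sum_k a_k\,T^t_*P_k\times P_k.$$
Moreover $T_*e=T^t_*e=de$, where $d$ is the common degree of $\pi_1$ and $\pi_2$. Subtracting $d\,e\times e$ from both sides gives
\begin{equation}\label{eq:move}
([\Delta]\times T)_*Z=(T^t\times[\Delta])_*Z.
\end{equation}
By linearity, this holds for all $T\in\Stab$.

Suppose that $T\in\Stab$ induces a line projector $p$. By (a), $T^t$ also induces $p$. Apply $([\Delta]\times T)_*$ to \eqref{eq:move}. Since $p^2=p$, the result is
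$$\sum_k a_k\,x_k\times px_k=\sum_k a_k\,px_k\times px_k.$$
The right side is zero by Proposition \ref{prop:square}. The left side is linear in $p$, so the assumption gives $Z=0$.

Finally, let $z\in\Ch^1(X^2)$ be arbitrary. For a point $P$ we have $z\cdot(P\times[X])=P\times z_*P$. Therefore
$$z\cdot(e\times[X])=([\Delta]\times z)_*\Delta_*e=([\Delta]\times z)_*(e\times e)=e\times z_*e.$$
Symmetrically, $z\cdot([X]\times e)=z^t_*e\times e$. Both classes are killed by $(\delta\times\delta)_*$, because $\delta_*e=0$.
\end{proof}

\subsection{Hecke correspondences}\label{ss:hecke}
We recall the standard description of Shimura curves over $\BC$; see \cite[Chapter 3]{YZZ}. For a compact open subgroup $U\subset G(\Af)$, let $S_U$ be the smooth compactification of
$$G(F)\bsl(\BC-\BR)\times G(\Af)/U,$$
whose points we write as $[w,\beta]$. It has finitely many connected components, each of the form $X_\Gamma$ with $\Gamma=PB^+\cap\beta U\beta^{-1}$. Put $W=H^0(S_U,\Omega^1)$, with the inner product defined as in \S\ref{ss:jac}.

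Each $h\in G(\Af)$ gives two finite morphisms
$$\pi_1,\pi_2:S_{U\cap hUh^{-1}}\to S_U,\qquad
\pi_1[w,\beta]=[w,\beta],\quad\pi_2[w,\beta]=[w,\beta h].$$
The operator $T_h=\pi_{1*}\pi_2^*$ on $W$ is the Hecke operator of $UhU$, and its adjoint is $T_{h^{-1}}$. The real span $\cH$ of the $T_h$ is an algebra.

Outside a finite set $\Sigma$ of places, we may identify $G(F_v)$ with $\PGL_2(F_v)$ so that $U$ has $\PGL_2(O_{F_v})$ as a direct factor. For $v\notin\Sigma$, let $T_v$ be the Hecke operator of $h_v=\mathrm{diag}(\varpi_v,1)$, where $\varpi_v$ is a uniformizer. The $T_v$ are central in $\cH$. They are self-adjoint, since $h_v^{-1}=\mathrm{diag}(1,\varpi_v)$ in $\PGL_2(F_v)$, and this element lies in $Uh_vU$.

The following classical result is our only automorphic input.

\begin{thm}[Strong multiplicity one {\cite{JL,BR}}]\label{thm:mult}
Each common eigenspace of the $T_v$, $v\notin\Sigma$, in $W$ is an irreducible complex representation of $\cH$.
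\end{thm}

To compare this with the usual formulation, recall that $W=\bigoplus\Pi_{\mathrm f}^U$. Here $\Pi$ runs over the cuspidal automorphic representations of $G$ that are discrete series of weight 2 at $\tau$ and trivial at the other infinite places. Each nonzero $\Pi_{\mathrm f}^U$ is irreducible under $\cH$, and the eigenvalue of $T_v$ on it determines $\Pi_v$. The usual formulation says that the $\Pi_v$, $v\notin\Sigma$, determine $\Pi$ as a space of automorphic forms.

For a holomorphic form $\omega$, write $p_\omega$ for the operator $\eta\mapsto\pair{\eta,\omega}\omega$.

\begin{cor}\label{cor:basis}
There is an orthonormal basis of $W$ such that $p_\omega\in\cH$ for each of its members $\omega$.
\end{cor}

\begin{proof}
Let $\kappa$ be the antiholomorphic involution $[w,\beta]\mapsto[\bar w,\beta]$ of $S_U$. Then $\sigma\omega=\overline{\kappa^*\omega}$ defines an antiunitary involution of $W$ that commutes with every $T_h$.

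The common eigenspaces of the $T_v$ form an orthogonal decomposition of $W$. Let $W'$ be one of them. Its eigenvalues are real, so $\sigma W'=W'$. The inner product is real on the real form of $W'$ fixed by $\sigma$, so $W'$ has an orthonormal basis of $\sigma$-fixed vectors. Let $\omega$ be one of these vectors.

The orthogonal projection onto $W'$ is a polynomial in the $T_v$. By Theorem \ref{thm:mult} and Burnside's theorem, the complex span of $\cH$ maps onto $\End_\BC(W')$. Hence $p_\omega$ is a finite sum $\sum c_hT_h$ with $c_h\in\BC$. Conjugating by $\sigma$ gives $p_{\sigma\omega}=\sum\bar c_hT_h$, and so
\begin{equation}\label{eq:real}
\tfrac12(p_\omega+p_{\sigma\omega})\in\cH.
\end{equation}
As $\sigma\omega=\omega$, this is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
Let $f:X_{\Gamma'}\to X_\Gamma$ be a finite morphism induced by an automorphism of $\BH$. Its ramification index at a point $P$ that is not a cusp is $r_{f(P)}/r_P$. So the Riemann--Hurwitz formula gives
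\begin{equation}\label{eq:hodge}
f^*L_\Gamma=L_{\Gamma'}.
\end{equation}
In particular, $f_*$ sends the normalized Hodge class $e'$ of $X_{\Gamma'}$ to $e$, and $(f\times f)_*$ sends $\Delta_*e'-e'\times e'$ to $\Delta_*e-e\times e$. By the last paragraph of the proof of Proposition \ref{prop:criterion}, the first equation of the theorem implies the second. We may therefore assume that $\Gamma=PB^+\cap U$. Then $X$ is the component of $S_U$ containing the image of $\BH\times\{1\}$.

Extension by zero makes $W_X$ an orthogonal summand of $W$. For an operator $A$ on $W$, define an operator $A_X$ on $W_X$ by $A_X\eta=(A\eta)|_X$. Then $(T_h)_X$ is the sum of the operators $\pi_{1*}\pi_2^*$ over those components of $S_{U\cap hUh^{-1}}$ that both $\pi_1$ and $\pi_2$ send to $X$. On each such component, the pair $\pi_1,\pi_2$ is $e$-stabilizing by \eqref{eq:hodge}. So for every $A\in\cH$, the operator $A_X$ is induced by an element of $\Stab$.

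Let $\omega$ run over the basis of Corollary \ref{cor:basis}. The operator $(p_\omega)_X=p_{\omega|_X}$ is induced by an element of $\Stab$, and it is either zero or a positive multiple of the orthogonal projection onto a line. These operators sum to the identity of $W_X$, because the $p_\omega$ sum to the identity of $W$. The theorem now follows from Proposition \ref{prop:criterion}. \qed

\subsection{Nontrivial central characters}\label{ss:central}
In \cite[Theorem 3.7.3]{Qiu}, the level is required to contain the center $\Af^\times$. A small change in the argument removes this condition. Let $O$ be a maximal order of $B$, let $N\geq1$, and put $U_N=\wh O^\times\cap(1+N\wh O)$. Every compact open subgroup of $(B\otimes_F\Af)^\times$ contains some $U_N$.

\begin{thm}
The conclusions of Theorem \ref{thm:main} hold for every lattice $\Gamma\subset PB^+$ that contains the image of $\{b\in B^\times\cap U_N:\tau(\Nrd\,b)>0\}$ for some $N$.
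\end{thm}

\begin{proof}
Repeat \S\ref{ss:hecke} with $G=B^\times$ and $U=U_N$. Theorem \ref{thm:mult} now applies to the common eigenspaces of the $T_v$ and the center. These operators are normal and commute, so the eigenspaces still form an orthogonal decomposition of $W$. Let $W'$ be one of them, with eigenvalues $a_v$ and central character $\chi$. The proof of \eqref{eq:real} is valid for every $\omega\in W'$.

Since $Uh_v^{-1}U=\varpi_v^{-1}Uh_vU$, we have $a_v=\chi(\varpi_v)\bar a_v$. The character $\chi$ is unitary, and it is trivial on $F^\times$ and on $\Nrd(U)\subset U\cap\Af^\times$. So $u[w,\beta]=\chi(\Nrd\,\beta)$ defines a locally constant function on $S_U$ of absolute value 1, invariant under $\kappa$. It follows that $u\sigma$ is an antiunitary involution of $W$. For $\omega\in W'$, the form $u\,\sigma\omega$ has eigenvalues $\chi(\varpi_v)\bar a_v=a_v$ and central character $\chi^2\bar\chi=\chi$. Thus $u\sigma$ preserves $W'$.

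In each $W'$, choose an orthonormal basis of vectors $\omega$ fixed by $u\sigma$. On the component $X$ containing the image of $\BH\times\{1\}$ we have $u=1$, so $\omega$ and $\sigma\omega$ agree there. Hence the element $A\in\cH$ in \eqref{eq:real} satisfies $A_X=p_{\omega|_X}$, and \S\ref{ss:proof} applies with $A$ in place of $p_\omega$.
\end{proof}

\end{document}
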